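\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ang}{{\not\negmedspace\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\bar t}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Glassey exponent with scale-invariant damping]
{The Glassey exponent for wave equations with scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glassey's conjecture asserts that $p_G(n)=1+\frac{2}{n-1}$ separates
blow up from small data global existence for $\Box u=|\partial_tu|^p$.
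When a scale-invariant damping of strength $\mu$ is added, blow up is
known for $p\le p_G(n+\mu)$, and this power has been expected to be
critical. We determine the critical power for $n=2,3$, for every
$\mu>0$ and without symmetry. It is $p_G(n+\min(\mu,n+3))$ for the
coefficient $\frac{\mu}{1+t}$ and $p_G(n+\min(\mu,n+1))$ for the
coefficient $\frac{\mu}{1+|x|}$. The expected power is thus correct up
to an explicit strength and incorrect beyond it. For the first
coefficient we also treat radial data in all higher dimensions, and we
deduce the critical power on decelerating FLRW space-times.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the effect of a scale-invariant damping on
Glassey's problem
\[\Box u=|\partial_tu|^p,\qquad (t,x)\in\R_+\times\R^n,\qquad
\Box=\partial_t^2-\Delta.\]
Glassey conjectured that small solutions are global precisely when
\[p>p_G(n)=1+\frac{2}{n-1}.\]
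Blow up for $p\le p_G(n)$ goes back to \cite{John} and was proved in
all dimensions in \cite{Zhou}. Global existence was shown for $n=2,3$
in \cite{HT}, \cite{Tz}, and for $n\ge4$, radial data, and
$p<1+\frac2{n-2}$ in \cite{HWY}.

We study, for $n\ge 2$ and $p>1$,
\begin{equation}\label{main}
\begin{cases}
\Box u+D\,\partial_tu=(1+t)^\gamma F(\partial_tu),\\
u(0,\cdot)=\eps u_{(0)},\quad \partial_tu(0,\cdot)=\eps u_{(1)},
\end{cases}
\end{equation}
where $\mu>0$ and either
\[\text{(T)}\quad D=\frac{\mu}{1+t}\qquad\text{or}\qquad
\text{(X)}\quad D=\frac{\mu}{\langle x\rangle}.\]
Here $\langle x\rangle$ may be $1+|x|$ or $\sqrt{1+|x|^2}$. The data
are real, smooth, and supported in $\{|x|\le R\}$. The function
$F\in C^1(\R)\cap C^2(\R\setminus\{0\})$ satisfies
\begin{equation}\label{F}
|F^{(j)}(y)|\lesssim |y|^{p-j},\qquad y\ne0,\quad j=0,1,2.
\end{equation}
The principal case is $\gamma=0$ and $F(y)=|y|^p$. We allow any
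$\gamma\in\R$ in order to cover time-dependent propagation speeds. A
solution on $[0,T)$ is a distributional solution in
$C([0,T);H^1)\cap C^1([0,T);L^2)$ that is supported in $\{|x|\le t+R\}$
and has $\partial_tu\in L^p_{\rm loc}([0,T)\times\R^n)$. The lifespan
$T_\eps$ is the supremum of the $T$ for which a solution exists.

A damping that is integrable in time leaves the Glassey exponent
unchanged; see \cite{LT}, \cite{BL}, and see \cite{NP} for coefficients
between the integrable and the scale-invariant ones. In case (T), blow
up was proved for $p\le p_G(n+2\mu)$ in \cite{LT}. This range was
enlarged in \cite{PT}, and then to $p\le p_G(n+\mu)$ in \cite{HH}. The
same range was obtained in case (X) in \cite{FH}. These works suggest
that $p_G(n+\mu)$ is critical, but we know of no matching existence
theorem for $n\ge2$. The closest results are \cite{HWYin} and
\cite{HY}, which treat the smooth quadratic nonlinearity of
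irrotational Euler flow with the damping (T).

There are two difficulties. First, $p_G(n+\mu)<2$ whenever $n+\mu>3$,
so $F$ does not have the two derivatives that the vector field method
calls for. Second, the reasoning behind the shift $n\mapsto n+\mu$ sees
only the light cone. There a linear solution has
$|\partial_tu|\approx t^{-(n-1+\mu)/2}$, and the $(p-1)$st power of
this is integrable if and only if $p>p_G(n+\mu)$. However, the linear
flow conserves
\[\int\bigl((1+t)\partial_tu+(\mu-1)u\bigr)\,dx\quad\text{in case (T)},
\qquad \int(\partial_tu+Du)\,dx\quad\text{in case (X)}.\]
Well inside the cone, one therefore cannot expect $\partial_tu$ to
decay faster than $t^{-n-1}$, respectively $t^{-n}$, however large $\mu$
is. This leads us to set
\begin{equation}\label{kappa}
\mu_*=\begin{cases}n+3&\text{in case (T)},\\ n+1&\text{in case (X)},\end{cases}
\qquad \kappa=\frac{n-1+\min(\mu,\mu_*)}2,\qquad
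\sigma=1+\gamma-\kappa(p-1).
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm_exist}
Assume \eqref{F}, and let $\eps>0$ be sufficiently small.
\begin{enumerate}
\item[(a)] Let $n=2,3$, with either damping. If $\sigma<0$, then
\eqref{main} has a global solution, and $\partial_tu$ is bounded. If
$\sigma\ge0$, then $T_\eps\gtrsim\eps^{-(p-1)/\sigma'}$ for each fixed
$\sigma'>\sigma$.
\item[(b)] Let $n\ge4$ in case {\rm(T)}, and let the data be radial. If
$\sigma<0$ and $p<1+\frac2{n-2}$, then \eqref{main} has a global
solution.
\end{enumerate}
\end{theorem}

The condition $\sigma<0$ cannot be weakened.

\begin{theorem}\label{thm_blow}
Let $n\ge2$, with either damping, and let $F(y)=|y|^p$. Suppose that
$u_{(0)},u_{(1)}$ are nonnegative and not both zero. Then, for
$0<\eps\le1$,
\[T_\eps\le C\eps^{-(p-1)/\sigma}\quad\text{if }\sigma>0,\qquad
T_\eps\le\exp(C\eps^{1-p})\quad\text{if }\sigma=0.\]
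\end{theorem}

For $\mu\le\mu_*$ and $\gamma=0$, this is the blow up range of
\cite{HH}, \cite{FH}. The new part of Theorem \ref{thm_blow} is the
case $\mu>\mu_*$. Taking $\gamma=0$ in the two theorems gives:

\begin{corollary}
For $n=2,3$ and every $\mu>0$, small data global existence holds for
$\Box u+D\partial_tu=|\partial_tu|^p$ if and only if
\[p>\max\Bigl(p_G(n+\mu),1+\frac1{n+1}\Bigr)\ \text{ in case {\rm(T)}},\qquad
p>\max\Bigl(p_G(n+\mu),1+\frac1{n}\Bigr)\ \text{ in case {\rm(X)}}.\]
In particular, $p_G(n+\mu)$ is the critical power if and only if
$\mu\le\mu_*$.
\end{corollary}

A second family of blow up results concerns
\begin{equation}\label{speed}
\partial_t^2u-t^{2\ell}\Delta u+\frac\nu t\partial_tu=|\partial_tu|^p,
\qquad t\ge1.
\end{equation}
See \cite{LS} for the generalized Tricomi operator ($\nu=0$, $\ell>0$)
and \cite{TW} for FLRW backgrounds ($\ell<0$). Take $t^{1+\ell}-1$ and
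$(1+\ell)x$ as new variables, and multiply $u$ by a constant. Then
\eqref{speed} becomes \eqref{main} in case (T), with
$\mu=\frac{\ell+\nu}{1+\ell}$ and $\gamma=\frac{\ell(p-2)}{1+\ell}$.
We obtain:

\begin{corollary}
Let $n=2,3$, $\ell>-1$, and $\ell+\nu>0$. Small data global existence
holds for \eqref{speed}, with data at $t=1$, if and only if
\[(p-1)\min\Bigl(\frac{(n-1)(1+\ell)+\nu-\ell}{2},\ n(1+\ell)+1\Bigr)>1.\]
For the wave operator of $-dt^2+t^{2a}dx^2$ with $n=3$ and $0<a<1$,
where $\ell=-a$ and $\nu=3a$, the critical power is thus
$1+1/\min(1+a,4-3a)$.
\end{corollary}

When $n\ge4$, we do not prove existence for nonradial data or in case
(X). The lifespan bounds for $\sigma>0$ match only up to an arbitrarily
small power of $\eps$, and we do not determine the lifespan for
$\sigma=0$.

The linear part of the proof adapts the scheme that Adamson, Metcalfe,
and Wang \cite{AMW} introduced for the nonlinearity $|u|^p$ with the
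damping (X) and $\mu\le\frac17$. They conjugate the equation so that
the decay caused by the damping is built into the unknown. Weighted
estimates, including the ghost weight of \cite{Alinhac}, then control
the good derivatives. A Hardy inequality handles the inverse-square
potential that the conjugation creates, and a cruder bound for the
unconjugated equation handles the remaining interior errors. No Lorentz
boosts are used, and the iteration is closed in weighted $L^2_{t,x}$
norms by Sobolev embeddings in logarithmic coordinates, following
\cite{MTT}, \cite{AMW2}.

We make two changes. We conjugate by a power of $t$ and use the
singular ghost weight $(t-|x|)^{-1}$. The Hardy inequality then gains a
small factor near the cone, and no restriction on $\mu$ arises. We also
interpolate between the estimates with zero and with two vector fields,
which amounts to commuting slightly more than $\frac32$ of them. This
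is enough for a pointwise bound when $n\le3$. It is affordable for
every $p>1$ because composition with $F$ preserves
$H^\alpha\cap L^\infty$ for some $\alpha>\frac32$, a phenomenon known
from \cite{BM}, \cite{Kateb}.

\subsection{Notation}
We translate time so that the data are given at $t_0=R+3$. The quantity
$1+t$ above becomes $\tb=t-t_0+1\approx t$. We write $r=|x|$,
\[U=t-r,\qquad P=\Box+D\partial_t,\qquad
\Cone=\{t\ge t_0,\ U\ge1\}.\]
Solutions of \eqref{main} are supported in $\{U\ge3\}$. As usual,
$\partial=(\partial_t,\nabla)$, and $\ang$ is the angular part of
$\nabla$. We commute with
\[S=t\partial_t+r\partial_r,\qquad
\Omega=(x_i\partial_j-x_j\partial_i)_{i<j},\qquad Z=(S,\Omega).\]
An expression containing $Z^{\le k}$ is summed over all products of at
most $k$ of these fields. On $\Cone$, both dampings satisfy
\begin{equation}\label{D}
\frac\mu t\le D\lesssim\frac1{1+r},\qquad |S^{\le2}D|\lesssim D,\qquad
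\Omega D=0,\qquad |\partial_tD|\lesssim t^{-2}.
\end{equation}
We fix $0<\eta<\frac12\min(1,\mu)$, to be chosen small later, and put
\[\beta=\min(\mu,\mu_*)-2\eta,\qquad W=t^{\frac\beta2}U^{-\frac12}.\]
Thus $\frac{n-1+\beta}2=\kappa-\eta$. Unlabeled norms are in
$L^2(\R^n)$, and $L^2_{t,x}$ norms are over $[t_0,\infty)\times\R^n$.
Implicit constants may depend on the fixed parameters and on
$u_{(0)},u_{(1)}$, but not on $\eps$.

\section{Weighted energy estimates}
In this section $n\ge2$ in case (T) and $n=2,3$ in case (X). The
function $u\in C_tH^1\cap C^1_tL^2$ is always supported in $\Cone$.

We begin with a bound for the undifferentiated solution, which is
proved before conjugating. It is the only place in the existence proof
where $\beta<\mu_*$ is used. In case (T) it rests on the Bessel
representation of \cite{Wirth}. In case (X) we integrate the solution
in time, as in \cite{Morawetz}, and use a multiplier of the type in
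\cite{Matsumura}; compare \cite{ITY}.

\begin{lemma}\label{lem_low}
We have
\begin{equation}\label{low}
\|t^{\frac\beta2-2}u\|_{L^2_{t,x}}\lesssim\|\partial u(t_0)\|
+\|t^{\frac{\beta-1}2}D^{-\frac12}Pu\|_{L^2_{t,x}}.
\end{equation}
\end{lemma}

\begin{proof}
On $[t_0,t_0+1]$, the usual energy inequality bounds $u$ and
$\partial u$ by the right side. After multiplying $u$ by a cutoff in
$t$, we may therefore assume that the data vanish.

Let $\phi$ solve $P\phi=0$ with data $(0,g)$ at a time $s\ge t_0$,
where $g$ is supported in $\{r\le s-1\}$. We claim that, for some
$b>\beta-3$,
\begin{equation}\label{prop}
\|\phi(t)\|\lesssim s^{\frac12}(s/t)^{\frac b2}\|D(s,\cdot)^{-\frac12}g\|,
\qquad t\ge s.
\end{equation}
Given this, Duhamel's formula yields
\[t^{\frac{\beta-3}2}\|u(t)\|\lesssim\int_{t_0}^t(s/t)^{\frac{b-\beta+3}2}\,
s^{\frac\beta2}\|D^{-\frac12}Pu(s)\|\,\frac{ds}s,\]
and \eqref{low} follows from Young's inequality on $(\R_+,dt/t)$.

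\emph{Case} (T). Here $s^{1/2}D^{-1/2}\approx s$. If $\mu\le1$, the
energy inequality gives $\|\phi(t)\|\le t\|g\|$, which is \eqref{prop}
with $b=-2>\beta-3$. Suppose that $\mu>1$, and let
$\lambda=\frac{\mu-1}2$. The equation $y''+\frac\mu zy'+y=0$ has the
solutions $y_1=z^{-\lambda}J_\lambda(z)$ and
$y_2=z^{-\lambda}Y_\lambda(z)$. Their Wronskian is $\frac2\pi z^{-\mu}$,
and
\[|y_1|\lesssim(1+z)^{-\frac\mu2},\qquad
|y_2|\lesssim(1+z^{-1})^{\mu-1}(1+z)^{-\frac\mu2}.\]
With $z_0=\bar s|\xi|\le z=\tb|\xi|$, we get
\[|\hat\phi(t,\xi)|=\frac{\pi z_0^\mu}{2|\xi|}
\bigl|y_1(z_0)y_2(z)-y_2(z_0)y_1(z)\bigr||\hat g|
\lesssim s\Bigl(\frac{1+z_0}{1+z}\Bigr)^{\frac\mu2}|\hat g|.\]
Choose $\max(0,\beta-3)<b<\min(\mu,n)$. The right side is
$O\bigl(s(s/t)^{b/2}(1+(s|\xi|)^{-b/2})|\hat g|\bigr)$. On
$\{|\xi|\le1/s\}$ we use $|\hat g|\lesssim s^{n/2}\|g\|$ and $b<n$, and
elsewhere Plancherel's theorem. This proves \eqref{prop}.

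\emph{Case} (X). If $\beta<3$, choose $\beta-3<b<0$. Otherwise $n=3$
and $\mu>3$, and we choose $\beta-3<b<1$. In both cases $b<n-2$. Let
$h$ be the convolution of $g$ with the fundamental solution of
$\Delta$. Then
\begin{equation}\label{h}
\int(s+r)^b|\nabla h|^2\,dx\lesssim s^{1+b}\|r^{\frac12}g\|^2.
\end{equation}
Indeed, by scaling we may take $s=1$ and $g$ supported in the unit
ball, and then $\|g\|_{L^{5/4}}\lesssim\|r^{1/2}g\|$. On $\{r\le2\}$ we
apply Young's inequality with $|x|^{1-n}\in L^{10/7}_{\rm loc}$. On
$\{r\ge2\}$ we use $|\nabla h|\lesssim r^{1-n}\|g\|_{L^1}$ and $b<n-2$.

The function $w=h+\int_s^t\phi\,dt'$ solves $Pw=0$ with data $(h,0)$.
It equals $h$ for $r\ge t$, and $w_t=\phi$. Put $m=(t+r)^b$,
$m_1=(t+r)^{b-1}$, and $e=\frac12|\partial w|^2$. The multiplier $mw_t$
gives
\begin{equation}\label{m0}
\frac d{dt}\int me\,dx=\int\bigl(bm_1(e-w_tw_r)-mDw_t^2\bigr)\,dx.
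\end{equation}
If $b<0$, this is nonpositive. As $m\approx t^b$ on the support of
$\phi$, \eqref{prop} then follows from \eqref{h}.

If $0<b<1$, we also use the multiplier $m_1w$, which gives
\[\frac d{dt}\int\Bigl(m_1ww_t+\frac{Dm_1-\partial_tm_1}2w^2\Bigr)dx
=\int\Bigl(m_1(w_t^2-|\nabla w|^2)-\frac{\Box m_1-D\partial_tm_1}2w^2\Bigr)dx.\]
There are no boundary terms at infinity, since $h=O(r^{-1})$ and
$\nabla h=O(r^{-2})$. Let $H(t)$ be the sum of the integrals that are
differentiated here and in \eqref{m0}. We have $\partial_tm_1\le0$,
$\Box m_1=-\frac2r\partial_rm_1\ge0$, and $(t+r)D\ge\mu>3$. Hence
\[H'\le\int m_1\bigl((b+1-\mu)w_t^2+(b-1)|\nabla w|^2\bigr)\,dx\le0,
\qquad H\ge\frac12\Bigl(1-\frac1\mu\Bigr)\int mw_t^2\,dx.\]
Finally,
$H(s)\lesssim\int m(|\nabla h|^2+r^{-2}h^2)\,dx\lesssim\int m|\nabla h|^2dx$,
because Hardy's inequality in $\R^3$ remains valid with a weight that
increases in $r$. Thus \eqref{prop} again follows from \eqref{h}.
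\end{proof}

We need two Hardy inequalities, one for the cone and one for the axis.

\begin{lemma}
If $f\in H^1(\R^n)$ is supported in $\{r\le t-1\}$ and $\theta>0$, then
\begin{equation}\label{hardy}
\|U^{-\frac32}f\|\le\|U^{-\frac12}\partial_rf\|,\qquad
\|r^{\theta-1}f\|\lesssim t^\theta\|\partial_rf\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $U^{-3}=\frac12\partial_rU^{-2}$ and $r^{n-1}$ is increasing,
integration by parts gives
$\int U^{-3}f^2dx\le\int U^{-2}|f||\partial_rf|\,dx$. In the same way,
$(n-2+2\theta)\int r^{2\theta-2}f^2dx\le2\int r^{2\theta-1}|f||\partial_rf|\,dx$.
Now apply the Schwarz inequality and $r\le t$.
\end{proof}

We can now prove the main linear estimate. Set
\[\|u\|_X=\|W\partial u\|_{L^\infty_tL^2_x}
+\|Wt^{-\frac12}\partial u\|_{L^2_{t,x}}
+\|WD^{\frac12}\partial_tu\|_{L^2_{t,x}}.\]

\begin{proposition}\label{prop_X}
We have
\begin{equation}\label{X}
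\|u\|_X\lesssim\|\partial u(t_0)\|+\|WD^{-\frac12}Pu\|_{L^2_{t,x}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ denote the right side. The conjugated function $v=t^{\beta/2}u$
solves
\begin{equation}\label{conj}
\Box v+\Bigl(D-\frac\beta t\Bigr)v_t
+\Bigl(\frac{\beta(\beta+2)}{4t^2}-\frac{\beta D}{2t}\Bigr)v=t^{\frac\beta2}Pu.
\end{equation}
By \eqref{D}, $D-\frac\beta t\ge(1-\frac\beta\mu)D$, and the potential
is $O(D/t)$. We multiply \eqref{conj} by $U^{-1}v_t$ and use
\[\int\frac{v_t\Box v}U\,dx=\frac12\frac d{dt}\int\frac{|\partial v|^2}U\,dx
+\frac12\int\frac{(v_t+v_r)^2+|\ang v|^2}{U^2}\,dx.\]
The remaining damping controls $v_t$, and the ghost weight controls the
good derivatives. Since $U\le t$, together they control the full
gradient:
\[\frac{|\partial v|^2}{tU}\lesssim\frac{Dv_t^2}U
+\frac{(v_t+v_r)^2+|\ang v|^2}{U^2}.\]
Fix $T<\infty$, and apply the Schwarz inequality to the potential and
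forcing terms. We obtain $\mathcal E\lesssim N^2+\mathcal R$, where
\[\mathcal E=\sup_{t\le T}\int\frac{|\partial v|^2}U\,dx
+\int_{t_0}^T\!\!\int\Bigl(\frac{Dv_t^2}U+\frac{|\partial v|^2}{tU}\Bigr)dx\,dt,
\qquad \mathcal R=\int_{t_0}^T\!\!\int\frac{Dv^2}{t^2U}\,dx\,dt.\]

For every $c>0$ there is a $C_c$ such that
\[\frac1{t^2rU}\le c\Bigl(\frac1{tU^3}+\frac1{t^{5/2}r^{3/2}}\Bigr)+\frac{C_c}{t^4},
\qquad 0<r<t.\]
Indeed, every term is homogeneous of degree $-4$, and the terms in
parentheses dominate as $r/t\to1$ and as $r/t\to0$. We combine this with
$D\lesssim1/r$, \eqref{hardy} for $\theta=\frac14$, and \eqref{low},
noting that $t^{(\beta-1)/2}\le W$. The result is
\[\mathcal R\lesssim c\,\mathcal E+C_c\|t^{-2}v\|_{L^2_{t,x}}^2
\lesssim c\,\mathcal E+C_cN^2.\]
For $c$ small, it follows that $\mathcal E+\mathcal R\lesssim N^2$
uniformly in $T$. Since $t^{\beta/2}\partial u=\partial v+O(|v|/t)$, one
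more application of \eqref{hardy} gives \eqref{X}.
\end{proof}

The commutators are
\begin{equation}\label{comm}
P\Omega=\Omega P,\qquad PS=(S+2)P-(SD+D)\partial_t.
\end{equation}
By \eqref{D}, for $k=1,2$,
\[|PZ^{\le k}u|\lesssim|Z^{\le k}Pu|+D|\partial_tZ^{\le k-1}u|.\]
In the forcing norm of \eqref{X}, the last term is bounded by
$\|Z^{\le k-1}u\|_X$. Induction and $D^{-1}\lesssim t$ therefore give
the following.

\begin{corollary}
If $u\in\bigcap_{j\le3}C^j_tH^{3-j}$, then
\begin{equation}\label{XZ}
\|Z^{\le2}u\|_X\lesssim\|\partial Z^{\le2}u(t_0)\|
+\|Wt^{\frac12}Z^{\le2}Pu\|_{L^2_{t,x}}.
\end{equation}
\end{corollary}

For radial solutions in higher dimensions, we need a weight that is
singular on the axis. We use \cite[Lemma 3.2]{HWY}: if $n\ge3$,
$0<\delta<\frac12$, and $I=[s,s+T]$, then, uniformly in $T$,
\begin{equation}\label{kss}
\|\partial w\|_{L^\infty(I;L^2)}
+T^{\delta-\frac12}\|r^{-\delta}\partial w\|_{L^2(I\times\R^n)}
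\lesssim\|\partial w(s)\|+T^{\frac12-\delta}\|r^\delta\Box w\|_{L^2(I\times\R^n)}.
\end{equation}

\begin{corollary}
In case {\rm(T)}, let $n\ge3$, $0<\delta<\frac12$, and
$\vartheta=(r/t)^\delta$. Then
\begin{equation}\label{Xdelta}
\|u\|_{X_\delta}:=\|W\partial u\|_{L^\infty_tL^2_x}
+\|Wt^{-\frac12}\vartheta^{-1}\partial u\|_{L^2_{t,x}}
\lesssim\|\partial u(t_0)\|+\|Wt^{\frac12}\vartheta Pu\|_{L^2_{t,x}}.
\end{equation}
\end{corollary}

\begin{proof}
Let $T_j=2^jt_0$, and let $G_j$ be the restriction of $Pu$ to
$\{T_j\le t<2T_j,\ r\le t/2\}$. Solve $\Box w_j=G_j$ with $w_j=0$ for
$t\le T_j$. Put $\tilde w_j=\chi(t/T_j)w_j$, where $\chi$ is smooth,
equals $1$ on $(-\infty,2]$, and vanishes on $[3,\infty)$. On the
support of $\tilde w_j$ we have $U\approx t\approx T_j$, and
$|P\tilde w_j-G_j|\lesssim t^{-1}|\partial w_j|+t^{-2}|w_j|$. By
\eqref{kss} and Poincar\'e's inequality,
\[\|\tilde w_j\|_X+\|Wt^{\frac12}(P\tilde w_j-G_j)\|_{L^2_{t,x}}
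\lesssim\|Wt^{\frac12}\vartheta G_j\|_{L^2_{t,x}}.\]
The $\tilde w_j$ overlap boundedly in time, and $\vartheta\approx1$ for
$r\ge t/2$. Applying \eqref{X} to $u-\sum\tilde w_j$ therefore bounds
$\|u\|_X$ by the right side of \eqref{Xdelta}.

It remains to insert $\vartheta^{-1}$ on $\{r\le t/2\}$, where
$W\approx t^{(\beta-1)/2}$. Let $s_0=t_0$, and for $j\ge1$ let $s_j$
minimize $\|\partial u(s)\|$ on $[T_{j-1},T_j]$. Apply \eqref{kss} to
$u$ on $[s_j,2T_j]$, with $\Box u=Pu+O(|\partial u|/t)$. Then multiply
by $T_j^{(\beta-1)/2}\lesssim W$, square, and sum in $j$.
\end{proof}

\section{Space-time Sobolev estimates}
We now convert \eqref{XZ} into Sobolev regularity in coordinates
adapted to the cone. Let
\[\tau=\log(t/t_0),\qquad z=x/t\in\B=\{|z|<1\},\qquad
\rho=\frac{t^2-r^2}t\in[U,2U],\]
and set
\[\Gamma=(S,\Omega,\rho\nabla_x)=(\partial_\tau,\Omega,(1-|z|^2)\nabla_z),
\qquad dV=\frac{dz}{1-|z|}=\frac{dx}{t^{n-1}U}.\]
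In particular, at each fixed time,
\begin{equation}\label{dict}
\|t^{\kappa-\eta}f\|_{L^2(dV)}=\|Wf\|.
\end{equation}
On $\{|z|\ge\frac12\}$ we use the coordinates
$(-\log(1-|z|),z/|z|)\in\R\times\mathbb S^{n-1}$, so that $\B$ becomes
a manifold with a cylindrical end. The fields $\Gamma$ and the
coordinate fields are combinations of one another, with coefficients
that are bounded together with all of their derivatives. The measure
$dV$ is comparable to the coordinate volume.

For $k=0,2$, let $\Hc^k$ be the space of functions on
$(0,\infty)\times\B$ with norm $\|\Gamma^{\le k}f\|_{L^2(d\tau dV)}$.
Let $\Hc^k(\B)$ be its fixed-time analog, defined without $S$. For
$0<\alpha<2$, define $\Hc^\alpha$ and $\Hc^\alpha(\B)$ by complex
interpolation. Multiplication by a cutoff to a coordinate patch of unit
size maps $\Hc^k(\B)$ to $H^k(\R^n)$, uniformly in the patch.
Interpolating, we find that
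\begin{equation}\label{sob}
\|f\|_{L^\infty(\B)}\lesssim\|f\|_{\Hc^\alpha(\B)},\qquad \tfrac n2<\alpha\le2.
\end{equation}

The fields $\rho\nabla$ are recovered from the equation by the argument
of Klainerman and Sideris \cite{KS}. It is important that the last term
in \eqref{ks1} has the factor $r$ rather than $t$, since only $rD$ is
bounded in case (X).

\begin{lemma}
For $n\ge2$, almost everywhere on $\Cone$,
\begin{equation}\label{ks1}
U|\partial w_t|\lesssim|\partial Z^{\le1}w|+r|Pw|.
\end{equation}
Moreover, if $u\in\bigcap_{j\le3}C^j_tH^{3-j}$ is supported in $\Cone$,
then at each time
\begin{equation}\label{ks2}
\|W\Gamma^{\le2}u_t\|\lesssim
t^\eta\bigl(\|W\partial Z^{\le2}u\|+t\|W\Gamma^{\le1}Pu\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
A direct computation gives
\begin{align*}
tw_{tt}+rw_{tr}&=\partial_tSw-w_t,\\
tw_{tr}+rw_{tt}&=\partial_rSw+(n-2)w_r+r^{-1}\sum_{i<j}\Omega_{ij}^2w+r\Box w,\\
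tr^{-1}\Omega w_t&=r^{-1}\Omega Sw-\partial_r\Omega w.
\end{align*}
We have $r^{-1}|\Omega f|\approx|\ang f|$ and
$r|\Box w|\lesssim r|Pw|+|w_t|$. The sum and difference of the first
two lines thus bound $(t\pm r)|w_{tt}\pm w_{tr}|$, and the third line
bounds $t|\ang w_t|$. This proves \eqref{ks1}.

Let $y=u_t$ and $Q=|\partial Z^{\le2}u|+t|\Gamma^{\le1}Pu|$. By
\eqref{ks1} for $Z^{\le1}u$ and by \eqref{comm},
\[|Z^{\le2}y|+U|\partial Z^{\le1}y|\lesssim Q.\]
Next, $Py=\partial_tPu-D_ty$ and $U|\partial f|\lesssim|\Gamma f|$, so
that $tU|Py|\lesssim Q$. Applying \eqref{ks1} to $y$ now gives
$U^2|\partial y_t|\lesssim Q$, and hence
$U^2|\Delta y|\lesssim Q+DU^2|y_t|$. Since $D\lesssim r^{\eta-1}$,
\eqref{hardy} shows that
\[\|DU^{\frac32}y_t\|\lesssim t^\eta\|\partial_r(U^{\frac32}y_t)\|
\lesssim t^\eta\|U^{-\frac12}Q\|.\]
We have $\|\nabla^2(\rho^{3/2}y)\|=\|\Delta(\rho^{3/2}y)\|$, and
$|\nabla^j\rho^{3/2}|\lesssim U^{3/2-j}$ for $j\le2$. It follows that
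\[\|U^{\frac32}\nabla^2y\|\lesssim\|U^{\frac32}\Delta y\|+\|U^{-\frac12}Q\|
\lesssim t^\eta\|U^{-\frac12}Q\|.\]
As $|\Gamma^{\le2}y|\lesssim|Z^{\le2}y|+U|\nabla Z^{\le1}y|+U^2|\nabla^2y|$,
we obtain \eqref{ks2}.
\end{proof}

Fix a smooth function $\zeta$ that vanishes on $(-\infty,2]$ and equals
$1$ on $[3,\infty)$. Then $\zeta(\rho)$ is supported in $\{U\ge1\}$, it
equals $1$ on $\{U\ge3\}$, and $\Gamma^{\le2}\zeta(\rho)$ is bounded.
This cutoff lets us interpolate without a support condition.

\begin{theorem}\label{thm_lin}
Let $n=2,3$ and $0\le\alpha\le2$. If $Pu=\zeta(\rho)G$ and $u$ has the
data $(\eps u_{(0)},\eps u_{(1)})$ at $t_0$, with $\eps\ge0$, then
\begin{equation}\label{lin}
\|t^{\kappa-2\eta}u_t\|_{\Hc^\alpha}
+\sup_{\tau\ge0}\|t^{\kappa-2\eta}u_t\|_{\Hc^\alpha(\B)}
\lesssim\eps+\|t^{1+\kappa-\eta}G\|_{\Hc^\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
For $\alpha=0$, this follows from \eqref{X}, \eqref{dict}, and
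$d\tau=dt/t$.

Let $\alpha=2$. By density we may take $G$ smooth. Since $D$ is
Lipschitz in $x$, differentiating the equation in $t$ gives
$u_t\in\bigcap_{j\le2}C^j_tH^{2-j}$, and then $u\in C_tH^3$ by elliptic
regularity. Let $N$ denote the right side of \eqref{lin}. By
\eqref{dict} and the Sobolev inequality in $\tau$,
\[\|Wt^{\frac12}\Gamma^{\le2}Pu\|_{L^2_{t,x}}
+\sup_t\,t\|W\Gamma^{\le1}Pu\|\lesssim N.\]
On $\Cone$ we have $|\partial f|\lesssim|\Gamma f|$, so the equation gives
\[\|\partial Z^{\le2}u(t_0)\|\lesssim\eps+\|Pu(t_0)\|+\|\partial Pu(t_0)\|\lesssim N.\]
Thus $\|Z^{\le2}u\|_X\lesssim N$ by \eqref{XZ}. We multiply \eqref{ks2}
by $t^{-\eta}$ and take the $L^2(dt/t)$ and $L^\infty_t$ norms. By
\eqref{dict}, this yields \eqref{lin}.

For $0<\alpha<2$, the contribution of the data is covered by the case
$\alpha=2$. With zero data, the linear map
$t^{1+\kappa-\eta}G\mapsto t^{\kappa-2\eta}u_t$ is bounded on $\Hc^k$
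for $k=0,2$. Its value at a fixed $\tau$ defines a map from $\Hc^k$ to
$\Hc^k(\B)$ that is bounded uniformly in $\tau$. Interpolating each of
these maps completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_exist}}
We first prove part (a). Fix
\[q=\min\bigl(p,\tfrac54\bigr),\qquad \tfrac32<\alpha<q+\tfrac12,\qquad
\|f\|_Y=\|f\|_{\Hc^\alpha}+\|f\|_{L^\infty}.\]
Let $\chi$ be smooth, equal to $1$ on $(-\infty,2]$, and zero on
$[3,\infty)$. For $t_0\le T\le\infty$, we set $u_0=0$ and solve
\begin{equation}\label{iter}
Pu_{j+1}=\chi(t/T)\,\tb^{\,\gamma}F(\partial_tu_j)
\end{equation}
with the data of \eqref{main}. All iterates are supported in
$\{U\ge3\}$, where $\zeta(\rho)=1$. After establishing the nonlinear
estimate, we show that $f_j=t^{\kappa-2\eta}\partial_tu_j$ is bounded in
$Y$ and Cauchy in $\Hc^0$.

\subsection{Nonlinear estimates}
For $F(y)=|y|^p$, bounds of the following type are known; see
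\cite{Kateb}, and \cite{BM} for $p=1$. We give a proof under the
assumption \eqref{F}.

\begin{lemma}\label{lem_comp}
For $d\ge1$ and real $f\in H^\alpha(\R^d)\cap L^\infty$,
\begin{equation}\label{comp}
\|F(f)\|_{H^\alpha}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{F} are invariant under $F\mapsto c^{-p}F(c\,\cdot)$.
It therefore suffices to prove
$\|F(f)\|_{H^\alpha}\lesssim\|f\|_{H^\alpha}$ when $|f|\le1$, and on
$[-1,1]$ we may use \eqref{F} with $q$ in place of $p$. Since
$(1+|\xi|^2)^\alpha\approx\sum_i(1+\xi_i^2)^\alpha$, Fubini's theorem
reduces the proof to $d=1$. Then $f\in C^1$.

Let $I$ range over the dyadic intervals of length at most $1$, and let
$I^*$ be the concentric interval of length $3|I|$. Put
\[m_I=\sup_{I^*}|f|,\qquad a_I=|I|\sup_{I^*}|f'|,\qquad
b_I(f)=|I|\osc_{I^*}f'.\]
For $g\in C^1(\R)$,
\begin{equation}\label{dyadic}
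\|g\|_{H^\alpha}^2\approx\|g\|_{L^2}^2+\sum_I|I|^{1-2\alpha}b_I(g)^2.
\end{equation}
The bound $\lesssim$ follows from the description of $H^\alpha$ by
second differences, because $|g(x+h)-2g(x)+g(x-h)|\le b_I(g)$ for
$x\in I$ and $|h|\le|I|$. For the converse, fix
$\frac12<\theta<\alpha-1$. The Sobolev inequality on $I^*$ gives
\[|I|^{1-2\alpha}b_I(g)^2\lesssim|I|^{2(\theta-\alpha+1)}
\iint_{I^*\times I^*}\frac{|g'(x)-g'(x')|^2}{|x-x'|^{1+2\theta}}\,dx\,dx'.\]
The sum of $|I|^{2(\theta-\alpha+1)}$ over the $I$ with $x,x'\in I^*$ is
$O(|x-x'|^{2(\theta-\alpha+1)})$. Summing in $I$ thus gives
$O(\|g'\|_{H^{\alpha-1}}^2)$.

Write $b_I=b_I(f)$. By the product rule,
$b_I(F\circ f)\lesssim b_I+c_I$, where $c_I=a_I\osc_{I^*}F'(f)$. We have
\begin{equation}\label{cI}
c_I\lesssim a_I,\qquad\text{and}\qquad
c_I\lesssim m_I^{q-2}a_I^2\quad\text{if }m_I>0.
\end{equation}
For the second bound, use $|F'(f)|\lesssim m_I^{q-1}$ if $m_I\le6a_I$.
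Otherwise $|f|\ge m_I/2$ on $I^*$, and we use the bound on $F''$. It
remains to show that
$\sum|I|^{1-2\alpha}c_I^2\lesssim\|f\|_{H^\alpha}^2$.

Call $I$ good if $b_I<a_I/2$, and bad otherwise. Bad intervals satisfy
$c_I\lesssim b_I$, so \eqref{dyadic} accounts for them. If $I$ is good,
then $f'$ has a fixed sign on $I^*$, and $|f'|\ge a_I/(2|I|)$ there. In
particular $a_I\le\frac43$. If $x_0$ minimizes $|f|$ on $\bar I$, then
$|f(x)|\ge a_I|x-x_0|/(2|I|)$ on $I$. Hence the dyadic subintervals of
$I$ of length $2^{-k}|I|$ can be listed as $J_1,\dots,J_{2^k}$ with
\[m_{J_i}\gtrsim i\,2^{-k}a_I,\qquad a_{J_i}\le2^{-k}a_I.\]
By \eqref{cI}, $c_{J_i}\lesssim i^{q-2}(2^{-k}a_I)^q$. Since $q<\frac32$
and $\alpha<q+\frac12$,
\[\sum_{J\subseteq I}|J|^{1-2\alpha}c_J^2
\lesssim|I|^{1-2\alpha}a_I^{2q}\sum_{k\ge0}2^{-k(2q+1-2\alpha)}\sum_{i\ge1}i^{2q-4}
\lesssim|I|^{1-2\alpha}a_I^2.\]
We sum this over the maximal good intervals. For those with $|I|=1$,
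$a_I\lesssim\|f'\|_{L^2(I^*)}+b_I$. Every other one has a bad parent
$\hat I$, and $a_I\le a_{\hat I}\le2b_{\hat I}$. By \eqref{dyadic}, the
total is $O(\|f\|_{H^\alpha}^2)$.
\end{proof}

We transfer this bound to the weighted spaces.

\begin{corollary}
Suppose that $\psi=\psi(t)$ satisfies
$|S^{\le2}\psi|\le Mt^{p(\kappa-2\eta)}$. Then
\begin{equation}\label{nl}
\|\psi F(t^{2\eta-\kappa}f)\|_{\Hc^\alpha}\lesssim M\|f\|_Y^p.
\end{equation}
\end{corollary}

\begin{proof}
Extend $f$ to $\tau<0$ as $3f(-\tau)-2f(-2\tau)$. This extension is
bounded in the $\Hc^0$, $\Hc^2$, and $L^\infty$ norms. Cover
$[0,\infty)\times\B$ by boundedly overlapping coordinate patches of
unit size, with $t\approx t_i$ on the $i$th patch. Let $\chi_i$ be a
subordinate partition of unity, and let $\tilde\chi_i$ be cutoffs to the
patches with $\tilde\chi_i\chi_i=\chi_i$, all with uniformly bounded
derivatives. Put $f^{(i)}=\tilde\chi_i(t/t_i)^{2\eta-\kappa}f$. Then
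\[\psi F(t^{2\eta-\kappa}f)=\sum_i\chi_i\psi\,t_i^{p(2\eta-\kappa)}g_i,
\qquad g_i=t_i^{p(\kappa-2\eta)}F(t_i^{2\eta-\kappa}f^{(i)}).\]
For $k=0,2$, the linear map $f\mapsto(f^{(i)})$ is bounded from $\Hc^k$
to $\ell^2H^k(\R^{1+n})$. The linear map that takes a sequence $(g_i)$
to the sum above is bounded in the opposite direction, with norm
$O(M)$. By interpolation, both statements hold for $k=\alpha$. Finally,
\eqref{comp} gives
$\|g_i\|_{H^\alpha}\lesssim\|f\|_{L^\infty}^{p-1}\|f^{(i)}\|_{H^\alpha}$.
\end{proof}

\subsection{Boundedness}
We apply \eqref{nl} with $\psi=t^{1+\kappa-\eta}\tb^{\,\gamma}\chi(t/T)$.
By \eqref{kappa}, we may take
\[M\approx\sup_{t_0\le t<3T}t^{\sigma+(2p-1)\eta}.\]
Since $\alpha>\frac n2$, \eqref{lin} and \eqref{sob} give
\[\|f_{j+1}\|_Y\le C_0\eps+CM\|f_j\|_Y^p.\]
By induction, $\|f_j\|_Y\le2C_0\eps$ for all $j$, provided that
$M\eps^{p-1}$ is small.

If $\sigma<0$, we choose $\eta$ so that $\sigma+(2p-1)\eta\le0$ and take
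$T=\infty$. Then $M\lesssim1$. If $\sigma'>\sigma\ge0$, we choose $\eta$
so that $\sigma+(2p-1)\eta\le\sigma'$ and take
$T=c\,\eps^{-(p-1)/\sigma'}$ with $c$ small. In both cases
$M\eps^{p-1}$ is as small as we wish.

\subsection{Convergence}
By \eqref{F},
$|F(y)-F(y')|\lesssim(|y|+|y'|)^{p-1}|y-y'|$. Using \eqref{X},
\eqref{dict}, and the $L^\infty$ bound on the $f_j$, we get
\[\|f_{j+1}-f_j\|_{\Hc^0}\lesssim\|u_{j+1}-u_j\|_X
\lesssim M\eps^{p-1}\|f_j-f_{j-1}\|_{\Hc^0},\qquad j\ge1.\]
Hence $(u_j)$ converges in $X$, and $F(\partial_tu_j)$ converges in
$L^2_{\rm loc}$. The limit solves \eqref{main} for $t<T$, and it obeys
$|\partial_tu|\le2C_0\eps\,t^{2\eta-\kappa}$. This proves part (a).

\subsection{Radial solutions}
For part (b), choose $\eta$ with $\sigma+(p-1)\eta\le0$, and let
$\delta=\frac{(n-2)(p-1)}4<\frac12$. We use \eqref{iter} with
$T=\infty$. The iterates are radial, and we measure them by
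\[N(u)=\|S^{\le1}u\|_{X_\delta}+\|WU\partial u_t\|_{L^\infty_tL^2_x}.\]
Let $y$ be radial and supported in $\{r\le t-1\}$. The identity
$\frac1r=\frac1t(1+\frac Ur)$ and the classical Hardy inequality for
$U^{1/2}y$ give
\[\sup_r r^{n-2}y^2\lesssim\int\frac{|y||y_r|}r\,dx
\lesssim t^{-1}\bigl(\|U^{-\frac12}y\|^2+\|U^{\frac12}y_r\|^2\bigr).\]
Thus $|u_t|\lesssim t^{\eta-\kappa}(r/t)^{-(n-2)/2}N(u)$, and so
\begin{equation}\label{radpt}
\tb^{\,\gamma}|u_t|^{p-1}\lesssim t^{-1}\vartheta^{-2}N(u)^{p-1}.
\end{equation}

Suppose that $N(u_j)<\infty$. By \eqref{radpt}, the chain rule, and
$2\delta<1$,
\[\|Wt^{\frac12}\vartheta S^{\le1}Pu_{j+1}\|_{L^2_{t,x}}
+\|WrPu_{j+1}\|_{L^\infty_tL^2_x}\lesssim N(u_j)^p.\]
The distribution $Su_{j+1}$ solves the linear equation given by
\eqref{comm}, with data of size $O(\eps)$ in $H^1\times L^2$. By
uniqueness, it is the finite energy solution of that equation. We apply
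\eqref{Xdelta} to $u_{j+1}$ and then to $Su_{j+1}$, and we use
\eqref{ks1} for the second term of $N$. The result is
\[N(u_{j+1})\le C_0\eps+CN(u_j)^p,\]
so that $N(u_j)\le2C_0\eps$ for all $j$ if $\eps$ is small. By
\eqref{Xdelta} and \eqref{radpt},
\[\|u_{j+1}-u_j\|_{X_\delta}
\lesssim\|Wt^{\frac12}\vartheta P(u_{j+1}-u_j)\|_{L^2_{t,x}}
\lesssim\eps^{p-1}\|u_j-u_{j-1}\|_{X_\delta}.\]
The iterates therefore converge to a global solution. \qed

\section{Proof of Theorem \ref{thm_blow}}
Let $u$ be a solution on $[t_0,T)$. In each case we shall choose a
function $\Phi>0$ such that
\begin{equation}\label{Phi}
\Theta:=D\Phi-\Phi_t>0,\qquad \Theta_t=-\Delta\Phi,\qquad
\int_{r\le t}\Phi\,dx\lesssim t^\kappa.
\end{equation}
Set
\[A(t)=\int(\Phi u_t+\Theta u)\,dx,\qquad B(t)=\int\Phi|u_t|\,dx.\]
The equation gives $A'=\tb^{\,\gamma}\int\Phi|u_t|^p\,dx$. Thus $A$ is
continuous and nondecreasing, and $A(t_0)=c\eps$ with $c>0$. By
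H\"older's inequality,
\begin{equation}\label{AB}
B^p\lesssim t^{1-\sigma}A'.
\end{equation}
It remains to bound $A$ by averages of $B$.

\subsection{Weak damping}
Let $\mu\le\mu_*$. We use exponential test functions, as in \cite{YZ},
\cite{HH}, \cite{FH}, \cite{LLTW}. In case (T), with
$\lambda=\frac{\mu-1}2$, take
\[\Phi=\tb^{\,\lambda+1}K_\lambda(\tb)e^{x_1},\qquad\text{so that}\qquad
\Theta=\tb^{\,\lambda+1}K_{\lambda+1}(\tb)e^{x_1}.\]
Both are comparable to $t^{\mu/2}e^{x_1-t}$, and
$\int_{r\le t}e^{x_1-t}dx\lesssim t^{(n-1)/2}$.

In case (X), take $\Phi=e^{-t}\varphi$, where $\varphi$ is the radial
solution of $\Delta\varphi=(1+D)\varphi$ with $\varphi(0)=1$. It is
positive, and $\Theta=(1+D)\Phi$. The function $g=r^{(n-1)/2}\varphi$
solves $g''=(1+\frac\mu r+O(r^{-2}))g$ for large $r$. The
Liouville--Green approximation therefore gives
$\varphi\lesssim(1+r)^{(\mu-n+1)/2}e^r$.

In both cases \eqref{Phi} holds, $\Theta\lesssim\Phi$, and
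$\Phi(t,x)\lesssim e^{-(t-s)/2}\Phi(s,x)$ for $t\ge s\ge t_0$. Writing
$u$ as the time integral of $u_t$, we find
\[A(t)\lesssim\eps e^{-t/2}+B(t)+\int_{t_0}^te^{-(t-s)/2}B(s)\,ds.\]
Since $A\ge c\eps$, the first term can be absorbed for $t\ge t_1$, with
$t_1$ independent of $\eps$. We raise to the power $p$, use
\eqref{AB}, and divide by $A(t)^p\ge A(s)^p$. This gives
\[t^{\sigma-1}\lesssim\frac{A'(t)}{A(t)^p}
+\int_{t_0}^te^{-(t-s)/4}\frac{A'(s)}{A(s)^p}\,ds\]
for almost every $t\in[t_1,T)$. Integration yields
$\int_{t_1}^Tt^{\sigma-1}dt\lesssim\eps^{1-p}$, which implies both
bounds.

\subsection{Strong damping}
Let $\mu>\mu_*$. We take $\Phi=\tb$, $\Theta=\mu-1$ in case (T), and
$\Phi=1$, $\Theta=D$ in case (X). Then \eqref{Phi} holds, since
$\kappa=n+1$ and $\kappa=n$, respectively.

Now $\Theta$ does not decay in time, so integrating $u_t$ from $t_0$
loses too much. We use the equation instead. Let $\Psi(x)$ be the radial
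solution of $\Delta\Psi=\Theta$ with $\Psi(0)=0$. It equals
$\frac{\mu-1}{2n}r^2$ in case (T), and $0\le\Psi\le\frac{\mu}{n-1}r$ in
case (X). Thus $0\le\Psi\lesssim t\Phi$ and $D\Psi\lesssim\Phi$ on
$\Cone$. Since the nonlinearity is nonnegative,
\[\int\Theta u\,dx=\int u\Delta\Psi\,dx
\le\frac d{dt}\int\Psi u_t\,dx+\int D\Psi u_t\,dx\]
in the sense of distributions in $t$.

Let $0<\theta\le1$ and $(1+\theta)t<T$. Average $A$ against a
nonnegative bump function of integral $1$ that is supported in
$[t,(1+\theta)t]$, has size $O((\theta t)^{-1})$, and has derivative
$O((\theta t)^{-2})$. Since $A$ is nondecreasing,
\[A(t)\lesssim\theta^{-2}t^{-1}\int_t^{(1+\theta)t}B(s)\,ds.\]
By H\"older's inequality and \eqref{AB}, there is a $c_0>0$ with
\begin{equation}\label{growth}
A((1+\theta)t)\ge A(t)+c_0\theta^{2p}t^\sigma A(t)^p.
\end{equation}

Let $\Lambda=2^{2p/(p-1)}$. We claim that
\begin{equation}\label{apriori}
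c_0t^\sigma A(t)^{p-1}<\Lambda\qquad\text{for }t_0\le t<T/8.
\end{equation}
If this failed at $t$, set $s_0=t$ and $s_{j+1}=(1+2^{-j})s_j$, so that
$s_j<8t$. By \eqref{growth} and induction, $A(s_j)\ge\Lambda^jA(t)$ for
all $j$. This contradicts $A(8t)<\infty$.

If $\sigma>0$, then \eqref{apriori} and $A\ge c\eps$ give
$T\lesssim\eps^{-(p-1)/\sigma}$. If $\sigma=0$, then \eqref{growth} with
$\theta=1$ and \eqref{apriori} give
\[A(t)^{1-p}-A(2t)^{1-p}\ge
A(t)^{1-p}\bigl(1-(1+c_0A(t)^{p-1})^{1-p}\bigr)\gtrsim1,\qquad t_0\le t<T/8.\]
Summing over $t=2^jt_0$, we obtain $\log T\lesssim\eps^{1-p}$. \qed

\begin{thebibliography}{99}

\bibitem{AMW} E. Adamson, J. Metcalfe, and C. Wang. The Strauss
conjecture for the wave equation with critical damping.
arXiv:2610.14610, 2026.

\bibitem{AMW2} E. Adamson, J. Metcalfe, and C. Wang. The Strauss
conjecture for the wave equation with scattering damping.
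arXiv:2610.14614, 2026.

\bibitem{Alinhac} S. Alinhac. The null condition for quasilinear wave
equations in two space dimensions I. \emph{Invent. Math.},
145:597--618, 2001.

\bibitem{BL} Y. Bai and M. Liu. Global existence for semilinear damped
wave equations in the scattering case. \emph{Differential Integral
Equations}, 32:233--248, 2019.

\bibitem{BM} G. Bourdaud and Y. Meyer. Fonctions qui op\`erent sur les
espaces de Sobolev. \emph{J. Funct. Anal.}, 97:351--360, 1991.

\bibitem{FH} A. Z. Fino and M. A. Hamza. Blow-up and lifespan estimate
for wave equations with critical damping term of space-dependent type
related to Glassey conjecture. arXiv:2204.09156, 2022.

\bibitem{HH} M. Hamouda and M. A. Hamza. Improvement on the blow-up of
the wave equation with the scale-invariant damping and combined
nonlinearities. \emph{Nonlinear Anal. Real World Appl.}, 59:103275,
2021.

\bibitem{HT} K. Hidano and K. Tsutaya. Global existence and asymptotic
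behavior of solutions for nonlinear wave equations. \emph{Indiana Univ.
Math. J.}, 44:1273--1305, 1995.

\bibitem{HWY} K. Hidano, C. Wang, and K. Yokoyama. The Glassey
conjecture with radially symmetric data. \emph{J. Math. Pures Appl.},
98:518--541, 2012.

\bibitem{HWYin} F. Hou, I. Witt, and H. Yin. Global existence and blowup
of smooth solutions of 3-D potential equations with time-dependent
damping. \emph{Pacific J. Math.}, 292:389--426, 2018.

\bibitem{HY} F. Hou and H. Yin. On the global existence and blowup of
smooth solutions to the multi-dimensional compressible Euler equations
with time-depending damping. \emph{Nonlinearity}, 30:2485--2517, 2017.

\bibitem{ITY} R. Ikehata, G. Todorova, and B. Yordanov. Optimal decay
rate of the energy for wave equations with critical potential.
\emph{J. Math. Soc. Japan}, 65:183--236, 2013.

\bibitem{John} F. John. Blow-up for quasilinear wave equations in three
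space dimensions. \emph{Comm. Pure Appl. Math.}, 34:29--51, 1981.

\bibitem{Kateb} D. Kateb. On the boundedness of the mapping
$f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces. \emph{Math. Nachr.},
248/249:110--128, 2003.

\bibitem{KS} S. Klainerman and T. C. Sideris. On almost global existence
for nonrelativistic wave equations in 3D. \emph{Comm. Pure Appl.
Math.}, 49:307--321, 1996.

\bibitem{LLTW} N.-A. Lai, M. Liu, Z. Tu, and C. Wang. Lifespan estimates
for semilinear wave equations with space dependent damping and
potential. \emph{Calc. Var. Partial Differential Equations}, 62:Paper
No. 44, 2023.

\bibitem{LS} N.-A. Lai and N. M. Schiavone. Blow-up and lifespan
estimate for generalized Tricomi equations related to Glassey
conjecture. \emph{Math. Z.}, 301:3369--3393, 2022.

\bibitem{LT} N.-A. Lai and H. Takamura. Nonexistence of global solutions
of nonlinear wave equations with weak time-dependent damping related to
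Glassey's conjecture. \emph{Differential Integral Equations},
32:37--48, 2019.

\bibitem{Matsumura} A. Matsumura. Energy decay of solutions of
dissipative wave equations. \emph{Proc. Japan Acad. Ser. A},
53:232--236, 1977.

\bibitem{MTT} J. Metcalfe, D. Tataru, and M. Tohaneanu. Price's law on
nonstationary space-times. \emph{Adv. Math.}, 230:995--1028, 2012.

\bibitem{Morawetz} C. S. Morawetz. The decay of solutions of the
exterior initial-boundary value problem for the wave equation.
\emph{Comm. Pure Appl. Math.}, 14:561--568, 1961.

\bibitem{NP} W. Nunes do Nascimento and A. Palmieri. Strauss and Glassey
exponents for semilinear wave equations with a non-effective and not
scattering producing damping. arXiv:2608.14311, 2026.

\bibitem{PT} A. Palmieri and Z. Tu. A blow-up result for a semilinear
wave equation with scale-invariant damping and mass and nonlinearity of
derivative type. \emph{Calc. Var. Partial Differential Equations},
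60:Paper No. 72, 2021.

\bibitem{TW} K. Tsutaya and Y. Wakasugi. On Glassey's conjecture for
semilinear wave equations in Friedmann--Lema\^itre--Robertson--Walker
spacetimes. \emph{Bound. Value Probl.}, Paper No. 94, 2021.

\bibitem{Tz} N. Tzvetkov. Existence of global solutions to nonlinear
massless Dirac system and wave equation with small data. \emph{Tsukuba
J. Math.}, 22:193--211, 1998.

\bibitem{Wirth} J. Wirth. Solution representations for a wave equation
with weak dissipation. \emph{Math. Methods Appl. Sci.}, 27:101--124,
2004.

\bibitem{YZ} B. T. Yordanov and Q. S. Zhang. Finite time blow up for
critical wave equations in high dimensions. \emph{J. Funct. Anal.},
231:361--374, 2006.

\bibitem{Zhou} Y. Zhou. Blow up of solutions to the Cauchy problem for
nonlinear wave equations. \emph{Chinese Ann. Math. Ser. B},
22:275--280, 2001.

\end{thebibliography}

\end{document}
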